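\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}

\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill QED\medskip}
\def\ot{\otimes}
\def\tr{{\rm tr}}
\def\id{{\rm id}}
\def\val{{\rm val}}
\def\eps{\varepsilon}
\def\bra{\langle}
\def\ket{\rangle}
\def\cF{{\cal F}}
\def\FM{{\cal FM}}
\def\cG{{\cal G}}
\def\E{{\mathbb E}}
\def\bv{{\bf v}}

\title{The Maximal Distance from Factorizable Quantum Channels\\ to Matrix Factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how far a factorizable quantum channel can be from the channels implemented with a finite dimensional, maximally mixed environment. In the diamond norm, the supremum over all dimensions is $2-128/(9\pi^2)\approx 0.559$. No unital channel is farther away. Thus factorizability gives no better guarantee of approximation by matrix factorizations than unitality alone. This is an optimal quantitative form of the negative answer to the Connes Embedding Problem.

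The same constant is a sharp threshold for undecidability. For any smaller $D$, no algorithm distinguishes the limits of matrix factorizations from the unital channels at distance greater than $D$ from them. The same holds for the set of all factorizable channels.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $M_d$ denote the complex $d\times d$ matrices, and let $N$ be a \emph{tracial algebra}, i.e., a von Neumann algebra with a faithful normal tracial state $\tau$. Every unitary $U\in M_d\ot N$ defines a unital, completely positive, trace-preserving (UCPT) map on $M_d$ by
\begin{equation}\label{fact}
\Phi_U(\rho)=(\id\ot\tau)\big(U^*(\rho\ot 1)U\big).
\end{equation}
Such maps are called \emph{factorizable} \cite{AD,HM2011}, and $N$ is called the \emph{ancilla}. Those whose ancilla is a matrix algebra are the noisy operations of quantum thermodynamics \cite{HHO}. We write $\FM(d)$ for the set of factorizable maps, and $\cF(d)$ for the closure of the set of noisy operations. Then
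$$\cF(d)\subseteq\FM(d)\subseteq{\rm UCPT}(d).$$

Haagerup and Musat \cite{HM2011} showed that the second inclusion is strict for $d\ge3$. With Ruskai \cite{HMR}, they found large families of non-factorizable extreme points, as well as extreme points which are factorizable. Deciding factorizability turned out to be difficult even for one very symmetric channel on $M_4$, which is left open there. Musat and R\o rdam \cite{MR} found maps which require an ancilla of type II$_1$, although their examples lie in $\cF(d)$.

The first inclusion is an equality for all $d$ if and only if the Connes Embedding Problem has a positive answer \cite[Theorem 3.7]{HM2015}. As noted in \cite{HMR}, the theorem MIP$^*=$ RE \cite{JNVWY} therefore implies that it is strict for some $d$. Explicit counterexamples to Connes embedding have recently been obtained from groups \cite{ALT,WZ,GYZ}.

These results do not tell us how large the gap between $\cF(d)$ and $\FM(d)$ can be. One might expect a factorizable channel to be at least closer to $\cF(d)$ than an arbitrary unital channel. One might also hope to recognize the members of either set if a generous error is allowed. We show that both expectations fail, and find the exact constant. Distances are measured in the diamond norm $\|\cdot\|_\diamond$, and throughout
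$$\kappa=\Big(\frac{8}{3\pi}\Big)^2\approx0.7205 .$$

\begin{thm}\label{thm:main}
{\rm a)} For every UCPT map $\Phi$ on $M_d$ there is $\Psi\in\cF(d)$ such that $\Psi-\kappa\Phi$ is completely positive. In particular, $\|\Phi-\Psi\|_\diamond\le2(1-\kappa)$.

{\rm b)} For every $\eps>0$ there are $d$ and a factorizable map $\Phi$ on $M_d$ such that $\|\Phi-\Psi\|_\diamond\ge2(1-\kappa)-\eps$ for all $\Psi\in\cF(d)$.

\noindent Consequently,
$$\sup_d\ \sup_{\Phi\in\FM(d)}{\rm dist}\big(\Phi,\cF(d)\big)=\sup_d\ \sup_{\Phi\in{\rm UCPT}(d)}{\rm dist}\big(\Phi,\cF(d)\big)=2-\frac{128}{9\pi^2}.$$
\end{thm}

In the next theorem the input consists of $d$ and a UCPT map on $M_d$ whose Choi matrix has entries in ${\bf Q}[i]$. Nothing is required of the algorithm on the inputs which are not mentioned.

\begin{thm}\label{thm:undec}
Let $0\le D<2(1-\kappa)$.

{\rm a)} No algorithm accepts every map in $\cF(d)$ and rejects every map at distance greater than $D$ from $\cF(d)$.

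{\rm b)} No algorithm accepts every map in $\FM(d)$ and rejects every map at distance greater than $D$ from $\FM(d)$.
\end{thm}

When $D\ge2(1-\kappa)$, Theorem~\ref{thm:main}(a) shows that there is nothing to reject. Thus no algorithm, however slow, has a better guarantee than the one which accepts every channel.

Part (a) of Theorem~\ref{thm:main} is the easy half. It is a free version of Gaussian rounding, in which $\kappa$ is known from the work of Bandeira, Kennedy and Singer \cite{BKS}. Our main contributions are part (b) and Theorem~\ref{thm:undec}. They use MIP$^*=$ RE as a black box, and Theorem~\ref{thm:undec}(b) uses Lin's preprint \cite{Lin} on MIP$^{\rm co}=$ coRE instead. The dimension grows rapidly as $\eps\to0$, and we make no claim about any fixed $d$.

The plan of the proof comes from classical hardness of approximation. One encodes a constraint system as a linear subspace, and uses a norm which distinguishes basis vectors from spread out vectors. This was done in \cite{GRSW}, and by Bri\"et, Regev and Saket \cite{BRS} for the noncommutative Grothendieck problem. The comparison of spread out vectors with Gaussians follows the pattern of \cite{KKMO}. Here the coordinates are operators of arbitrary size, and free circular elements replace the Gaussians. Free probability was used for noncommutative constraint problems in \cite{CMS}, and hardness results for such problems were derived from a quantum unique games conjecture in \cite{MoS}. We need no conjecture and no parallel repetition theorem.

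This paper is organized as follows. In Section~\ref{sect:tests} we state a reduction from nonlocal games to channels and deduce Theorems~\ref{thm:main}(b) and \ref{thm:undec} from it. Section~\ref{sect:free} contains the proof of Theorem~\ref{thm:main}(a) and the estimates which show that $\kappa$ is optimal. The reduction is constructed in Section~\ref{sect:constr}. Appendix~\ref{app} recalls why a game of the kind needed for Theorem~\ref{thm:main}(b) exists.

\section{From games to channels}\label{sect:tests}

\subsection{Tests}

We write $\tr$ for the normalized trace on a matrix algebra, $\tau$ also for the trace on a tensor product, and $\|x\|_p=\tau(|x|^p)^{1/p}$. Both $\cF(d)$ and $\FM(d)$ are convex and contain the mixed unitary channels. A channel whose ancilla embeds in an ultrapower $R^\omega$ of the hyperfinite II$_1$ factor belongs to $\cF(d)$ \cite[Theorem 3.6]{HM2015}.

Regard $M_d$ as a Hilbert space with $\bra A,B\ket=\tr(A^*B)$. The Choi state of a UCPT map $\Phi(\rho)=\sum_kA_k^*\rho A_k$ is the density operator $J_\Phi=\sum_k|A_k\ket\bra A_k|$ on this space. It depends linearly on $\Phi$, and the trace norm of $J_\Phi-J_\Psi$ is at most $\|\Phi-\Psi\|_\diamond$.

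A \emph{test} is an operator $T$ on the Hilbert space $M_d$ with $0\le T\le I$. We put $T[\Phi]={\rm Tr}(TJ_\Phi)\in[0,1]$. Then
\begin{equation}\label{lip}
\|\Phi-\Psi\|_\diamond\ge2\,\big|T[\Phi]-T[\Psi]\big| .
\end{equation}
If $U=\sum_kA_k\ot Y_k$ with the $Y_k$ orthonormal in $L^2(N)$, then the $A_k$ are Kraus operators for $\Phi_U$. Hence
\begin{equation}\label{TU}
T[\Phi_U]=\bra U,(T\ot I)U\ket_{L^2(M_d\ot N)} .
\end{equation}

\subsection{Games}

A \emph{game} $\cG$ consists of disjoint finite question sets ${\cal X},{\cal Y}$, a finite answer set, a probability distribution $\mu$ on ${\cal X}\times{\cal Y}$, and a rule specifying the winning answers. A \emph{conflict} is a pair $\{(x,a),(y,b)\}$ such that $\mu(x,y)>0$ and the answers $a,b$ lose on the questions $x,y$.

A \emph{strategy in} $N$ consists of a positive $\xi\in N$ with $\|\xi\|_2=1$ and, for each question $x\in{\cal X}\cup{\cal Y}$, positive elements $P_{(x,a)}\in N$ with $\sum_aP_{(x,a)}=1$. It gives the answers $a,b$ to the questions $x,y$ with probability
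$$\tau\big(\xi P_{(x,a)}\xi P_{(y,b)}\big).$$
Let $\val(\cG,N)$ be the supremum of the winning probabilities of these strategies. Left and right multiplications on $L^2(N)$ commute, so $\val(\cG,N)$ is at most the commuting operator value $\omega^{\rm co}(\cG)$. When $N$ is a matrix algebra, it is at most the finite dimensional entangled value $\omega^*(\cG)$.

We say that $\cG$ has a \emph{perfect tracial strategy in} $N$ if the $P_{(x,a)}$ can be chosen to be projections with $P_zP_{z'}=0$ for every conflict $\{z,z'\}$. A perfect synchronous strategy is of this form \cite[Theorem 5.5]{PSSTW}. In this language, the two results we use read as follows.

\begin{thm}[\cite{JNVWY}]\label{thm:mip}
From a Turing machine one can compute a game $\cG$ such that $\cG$ has a perfect tracial strategy in a matrix algebra if the machine halts, and $\omega^*(\cG)\le\frac12$ if it does not.
\end{thm}

\begin{thm}[\cite{Lin}]\label{thm:lin}
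From a Turing machine one can compute a game $\cG$ such that $\omega^{\rm co}(\cG)\le\frac12$ if the machine halts, and $\cG$ has a perfect tracial strategy in some tracial algebra if it does not.
\end{thm}

\subsection{The reduction and its consequences}

\begin{thm}\label{thm:red}
From a game $\cG$ and a rational $\eps>0$ one can compute integers $d,n$ and a test $T$ on $M_d$, with rational matrix entries, such that the following hold for every tracial algebra $N$.

{\rm a)} If $\cG$ has a perfect tracial strategy in $N$, then $T[\Phi]=1$ for some channel $\Phi$ with ancilla $N^{\ot n}$.

{\rm b)} If $\val(\cG,N)\le\frac12$, then $T[\Phi]\le\kappa+\eps$ for every channel $\Phi$ with ancilla $N$.
\end{thm}

The proof is postponed to Section~\ref{sect:constr}.
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}(b):} By Lemma~\ref{lm:game} there is a game with a perfect tracial strategy and $\omega^*(\cG)\le\frac12$. Apply Theorem~\ref{thm:red} with a rational $\eps'\le\eps/2$. We get a factorizable $\Phi$ with $T[\Phi]=1$. On the other hand, $T[\Psi]\le\kappa+\eps'$ for every noisy operation $\Psi$, and hence on all of $\cF(d)$. Now use \eqref{lip}. \qed

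\noindent{\bf Proof of Theorem~\ref{thm:undec}:} Suppose that an algorithm as in (a) exists, and fix a rational $\eps\in(0,1)$ with $D<2(1-\kappa-2\eps)$. Given a Turing machine, compute the game of Theorem~\ref{thm:mip}, and then $d$ and $T$ from Theorem~\ref{thm:red}.

In the affine space spanned by UCPT$(d)$, the mixed unitary channels contain a ball of computable radius about the completely depolarizing channel \cite{W}. By taking a sufficiently fine grid, we can therefore compute a finite set of UCPT maps with entries in ${\bf Q}[i]$ which contains, for each UCPT map $\Phi$, a map $(1-\eps)\Phi+\eps\Theta$ with $\Theta$ mixed unitary. Let ${\cal S}$ consist of those maps $\Psi$ in this set for which $T[\Psi]\ge1-\eps$.

If the machine halts, there is $\Phi\in\cF(d)$ with $T[\Phi]=1$, so ${\cal S}$ meets $\cF(d)$. If it does not, then $T\le\kappa+\eps$ on $\cF(d)$, and by \eqref{lip} every member of ${\cal S}$ is at distance greater than $D$ from $\cF(d)$. Run the algorithm in parallel on the members of ${\cal S}$, until one is accepted or all are rejected. This decides the halting problem, which is impossible.

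The proof of (b) is the same, with Theorem~\ref{thm:lin} and $\FM(d)$, and with the roles of halting and non-halting exchanged. \qed

\begin{remark}
{\rm The constant $\kappa$ in Theorem~\ref{thm:main}(a) cannot be increased, even for factorizable $\Phi$. Indeed, if $\Psi-\lambda\Phi$ is completely positive and $T[\Phi]=1$, then $T[\Psi]\ge\lambda$.

The distance in (b) also survives tensoring with any UCPT map $\Theta$ on $M_k$. As in \cite[Section 6]{HM2011}, the operation $\Psi\mapsto(\id\ot\tr)\Psi(\,\cdot\ot1)$ is a contraction which takes $\cF(dk)$ into $\cF(d)$ and $\Phi\ot\Theta$ to $\Phi$. In particular, all tensor powers of $\Phi$ are at distance at least $2(1-\kappa)-\eps$ from the noisy operations and from the mixed unitary channels.}
\end{remark}

\section{Linear combinations of free elements}\label{sect:free}

\subsection{Rounding a unital channel}

Let $c_1,c_2,\ldots$ be $*$-free standard circular elements; see \cite{NS} for the facts from free probability used in this section. The trace of a word in the $c_k$ and $c_k^*$ is the number of non-crossing pairings of its letters in which each $c_k$ is paired with a $c_k^*$. The law $\nu$ of $c_k^*c_k$ has no atoms, its moments are the Catalan numbers ${\rm Cat}_j$, and
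$$\|c_k\|_1=\frac1\pi\int_0^2x\sqrt{4-x^2}\,dx=\frac8{3\pi}=\sqrt\kappa .$$
We write $\E$ for the partial trace over the algebra generated by the $c_k$.
\medskip

\noindent{\bf Proof of Theorem~\ref{thm:main}(a):} Write $\Phi(\rho)=\sum_kA_k^*\rho A_k$ and put $G=\sum_kA_k\ot c_k$. Since $\sum_kA_k^*A_k=\sum_kA_kA_k^*=1$, every non-crossing pairing of an alternating word in $G$ and $G^*$ contributes the identity matrix. Therefore
$$\E\big[(G^*G)^j\big]={\rm Cat}_j\,1,\qquad \E\big[G(G^*G)^j(1\ot c_k^*)\big]={\rm Cat}_{j+1}\,A_k .$$
The first formula shows that $G^*G$ has law $\nu$, so the polar part $U$ of $G$ is unitary. The second gives $\E[Gh(G^*G)(1\ot c_k^*)]=\big(\int xh(x)\,d\nu\big)A_k$ for polynomials $h$. Letting $h$ tend to $x^{-1/2}$ in $L^2(x\,d\nu)$, we find
$$\E\big[U(1\ot c_k^*)\big]=\sqrt\kappa\,A_k.$$
Thus $U=\sqrt\kappa\,G+U'$, where the entries of $U'$ are orthogonal to all of the $c_k$. It follows that
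$$\Phi_U(\rho)=\kappa\,\Phi(\rho)+\E\big[U'^*(\rho\ot1)U'\big].$$
The $c_k$ have random matrix models \cite{V}, so $\Psi=\Phi_U$ belongs to $\cF(d)$. Finally, $\Psi=\kappa\Phi+(1-\kappa)\Theta$ with $\Theta$ a UCPT map, and so $\|\Phi-\Psi\|_\diamond=(1-\kappa)\|\Phi-\Theta\|_\diamond\le2(1-\kappa)$. \qed

\subsection{Circular elements with operator coefficients}

The next lemma says that operator coefficients cannot bring a circular element any closer to being unitary. The proof uses a variational formula for the Fuglede--Kadison determinant, in the spirit of \cite{MaS}.

\begin{lemma}\label{lm:circ}
Let $X_1,\ldots,X_r\in N$ and $\sigma^2=\sum_k\|X_k\|_2^2$. Then $\big\|\sum_kc_k\ot X_k\big\|_1\le\sqrt\kappa\,\sigma$.
\end{lemma}

\pf Let $G=\sum_kc_k\ot X_k$, $\eta(x)=\sum_kX_k^*xX_k$ and $\eta^*(x)=\sum_kX_kxX_k^*$. For $t>0$ define positive invertible elements of $N$ by
$$P_t=\E\big[t(t^2+G^*G)^{-1}\big],\qquad Q_t=\E\big[t(t^2+GG^*)^{-1}\big].$$
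Sorting the non-crossing pairings by the partner of the first letter gives
$$\E(G^*G)^j=\sum_{i=0}^{j-1}\eta\big(\E(GG^*)^i\big)\,\E(G^*G)^{j-1-i},$$
and similarly for $GG^*$. Summing the series for large $t$, and continuing analytically, we obtain for all $t>0$
\begin{equation}\label{dyson}
P_t^{-1}=t+\eta(Q_t),\qquad Q_t^{-1}=t+\eta^*(P_t).
\end{equation}
These equations say that $(P_t,Q_t)$ is a critical point of
$$\Lambda_t(P,Q)=\tau\big(P\eta(Q)\big)+t\,\tau(P+Q)-\tau(\log P+\log Q)-2 .$$
Hence the derivative of $\Lambda_t(P_t,Q_t)$ with respect to $t$ is $\tau(P_t+Q_t)$, which is also the derivative of $\tau\log(t^2+G^*G)$. Both functions are $2\log t+o(1)$ as $t\to\infty$. Therefore
\begin{equation}\label{det}
\tau\log(t^2+G^*G)=\Lambda_t(P_t,Q_t).
\end{equation}

Fix a scalar $p>0$, and consider $\Lambda_t$ along the path $(p^\theta P_t^{1-\theta},\,p^\theta Q_t^{1-\theta})$, $\theta\in[0,1]$. The logarithmic terms are affine in $\theta$, and $\tau(P+Q)$ is convex. The first term equals $\sum_k\bra\zeta_k,e^{\theta H}\zeta_k\ket$, where $\zeta_k=Q_t^{1/2}X_kP_t^{1/2}$ and $H$ is the self-adjoint operator on $L^2(N)$ given by
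$$H\zeta=\log(pQ_t^{-1})\,\zeta+\zeta\,\log(pP_t^{-1}).$$
So this term is convex as well. The derivative of $\Lambda_t$ along the path vanishes at $\theta=0$, and thus
$$\Lambda_t(P_t,Q_t)\le\Lambda_t(p,p)=\sigma^2p^2+2tp-2\log p-2 .$$
Apply \eqref{det} to the scalar multiple $\sigma c_1$, for which $P_t$ and $Q_t$ are equal scalars. It shows that, for a suitable $p$, the right hand side is $\tau\log(t^2+\sigma^2c_1^*c_1)$. Consequently
$$\tau\log(1+t^{-2}G^*G)\le\tau\log(1+t^{-2}\sigma^2c_1^*c_1).$$
Integrate over $t$, using $\int_0^\infty\log(1+x^2/t^2)\,dt=\pi|x|$. \qed

\subsection{Unitaries with spread out coefficients}

If the $u_k$ are unitaries and the $Y_k$ are projections with sum $1$, then $\sum_ku_k\ot Y_k$ is unitary. In contrast, free unitaries with individually small coefficients behave like circular elements. We measure the size of a coefficient with the function
$$g(x)=\frac{x}{1+x}.$$

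\begin{prop}\label{prop:dict}
From a rational $\eps>0$ one can compute an integer $\ell\ge1$ and a constant $C$ with the following property. Let $u_1,\ldots,u_r$ be unitaries in a tracial algebra such that every nontrivial reduced word of length at most $2\ell$ in them has trace zero. Let $Y_1,\ldots,Y_r\in N$ and $\sigma^2=\sum_k\|Y_k\|_2^2$. Then
$$\Big\|\sum_ku_k\ot Y_k\Big\|_1\le\sqrt\kappa\,\sigma+\eps(1+\sigma^2)+C\sum_k\|g(Y_k^*Y_k)\|_2^2 .$$
\end{prop}

It is important that $\ell$ and $C$ do not depend on $r$, on $N$, or on the norms of the $Y_k$.
\medskip

\pf \emph{Truncation.} Fix an integer $K\ge4/\eps^2$. Let $e$ and $f$ be the spectral projections of $\sum_kY_kY_k^*$ and $\sum_kY_k^*Y_k$, respectively, for the interval $[0,K]$. Put $X_k=eY_kf$ and $W=\sum_ku_k\ot X_k$. Both $\tau(1-e)$ and $\tau(1-f)$ are at most $\sigma^2/K$, and $\|\sum_ku_k\ot Y_k\|_2=\sigma$. By the Cauchy--Schwarz inequality,
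\begin{equation}\label{trunc}
\Big\|\sum_ku_k\ot Y_k-W\Big\|_1\le\frac{2\sigma^2}{\sqrt K}\le\eps\sigma^2 .
\end{equation}
We have $\sum_kX_kX_k^*\le K$ and $\sum_kX_k^*X_k\le K$. The generalized singular numbers of $X_k$ are at most those of $Y_k$ \cite{FK}, and $x\le(1+K)g(x)$ on $[0,K]$. Hence
\begin{equation}\label{infl}
\iota:=\sum_k\|X_k\|_4^4\le(1+K)^2\sum_k\|g(Y_k^*Y_k)\|_2^2 .
\end{equation}

\emph{Moments.} Let $G=\sum_kc_k\ot X_k$, and let $j\le\ell$. In computing $\tau((W^*W)^j)$ we may treat the $u_k$ as free Haar unitaries. Their only non-zero free cumulants are the alternating ones in a single $u_k$, and the one of order $2i$ is $(-1)^{i-1}{\rm Cat}_{i-1}$ \cite[Lecture 15]{NS}. Thus $\tau((W^*W)^j)$ is a sum over the non-crossing partitions ${\sf p}$ of $\{1,\ldots,2j\}$ into blocks of even size. The term belonging to ${\sf p}$ is a product of such cumulants times
$$t_{\sf p}=\sum\tau\big(X_{k_1}^*X_{k_2}\cdots X_{k_{2j-1}}^*X_{k_{2j}}\big),$$
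where the sum is over the indices which are constant on the blocks of ${\sf p}$. The pairings together give exactly $\tau((G^*G)^j)$.

Recall the inequality
$$\Big\|\sum_ka_km_kb_k\Big\|\le\Big\|\sum_ka_ka_k^*\Big\|^{1/2}\,\max_k\|m_k\|\,\Big\|\sum_kb_k^*b_k\Big\|^{1/2}.$$
Apply it to one block at a time, starting with the innermost. It shows that the operator obtained by summing an interval of $2i$ letters which is a union of blocks has norm at most $K^i$. In particular, $\tau((G^*G)^j)\le{\rm Cat}_jK^j$ for all $j$, so $\|G\|^2\le4K$.

Now suppose that ${\sf p}$ has a block of size $2i\ge4$. Rotate the word so that it starts with a letter of this block, and sum over all of the other blocks. This leaves fixed operators in the gaps of the chosen block, and the product of their norms is at most $K^{j-i}$. H\"older's inequality gives
$$|t_{\sf p}|\le K^{j-i}\sum_k\|X_k\|_{2i}^{2i}\le K^{j-2}\,\iota .$$
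We conclude that, with $C_j$ computable from $j$ and $K$,
\begin{equation}\label{mom}
\big|\tau((W^*W)^j)-\tau((G^*G)^j)\big|\le C_j\,\iota\qquad(j\le\ell).
\end{equation}

\emph{Conclusion.} Choose a rational polynomial $q$ with $q(x)\ge\sqrt x$ on $[0,\infty)$ and $q(x)\le\sqrt x+\eps$ on $[0,4K]$. To find one, approximate $\sqrt x+\eps/2$ within $\eps/4$ on $[0,8K]$, and add a high power of $x/(6K)$. Let $\ell$ be its degree. By \eqref{mom} and Lemma~\ref{lm:circ}, with $C'$ computable,
$$\|W\|_1\le\tau\big(q(W^*W)\big)\le\tau\big(q(G^*G)\big)+C'\iota\le\sqrt\kappa\,\sigma+\eps+C'\iota .$$
Combine this with \eqref{trunc} and \eqref{infl}. \qed

\section{Construction of the test}\label{sect:constr}

\subsection{Overview}

We first encode the game by linear relations, which are satisfied by the projections of a perfect strategy. These relations have many other solutions. However, if the game has small value, they have no non-zero solution in positive elements which are nearly orthogonal where a strategy would be (Section~\ref{sect:rel}).

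We then impose the relations in each coordinate of a large tensor power. For an approximate solution $Y$ with bounded rows and columns, the positive elements $g(Y^*Y)$ are automatically nearly orthogonal in a typical coordinate, and they nearly satisfy the relations. Therefore they are small (Section~\ref{sect:flat}). This is the situation in which Proposition~\ref{prop:dict} applies (Section~\ref{sect:test}).

\subsection{The linear relations}\label{sect:rel}

Let $V$ be the set consisting of the questions and the conflicts of $\cG$. We call its elements \emph{contexts}, and give each context $v$ a set $\Omega_v$ of \emph{labels}:
\begin{itemize}
\item a question $x$ has the labels $(x,a)$, where $a$ runs over the answers;
\item a conflict $v=\{z,z'\}$ has the three labels $(v,z)$, $(v,z')$ and $(v,0)$.
\end{itemize}
Let $\Omega$ be the disjoint union of the $\Omega_v$, and $s=|\Omega|$. We write $\alpha\sim\beta$ if $\alpha$ and $\beta$ are distinct labels of the same context.

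A \emph{relation} is one of the following pairs $r=(S,S')$ of subsets of $\Omega$:
$$(\Omega_v,\Omega_{v'})\ \hbox{ for distinct contexts }v,v',\qquad\big(\{z\},\{(v,z)\}\big)\ \hbox{ for a conflict }v\hbox{ and }z\in v .$$
For $F:\Omega\to N$ put
$$\partial_rF=\sum_{\alpha\in S}F_\alpha-\sum_{\alpha\in S'}F_\alpha .$$
A perfect tracial strategy extends to $\Omega$ by $P_{(v,z)}=P_z$, $P_{(v,z')}=P_{z'}$ and $P_{(v,0)}=1-P_z-P_{z'}$. Each context then carries projections with sum $1$, and $\partial_rP=0$ for all $r$.

The next lemma is a robust converse. It is a simple relative of the relaxation used for parallel repetition in \cite{DSV}.

\begin{lemma}\label{lm:pos}
Let $\gamma=1/(100s^5)$. If $\val(\cG,N)\le\frac12$, then for all positive elements $B_\alpha\in N$, $\alpha\in\Omega$,
$$\gamma\sum_\alpha\|B_\alpha\|_2^2\le\sum_r\|\partial_rB\|_2^2+\sum_{\alpha\sim\beta}\tau(B_\alpha B_\beta).$$
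\end{lemma}

\pf Denote the right hand side by $\delta^2$. Let $\xi_v=\sum_{\alpha\in\Omega_v}B_\alpha$, fix a context $v_0$, and put
$$\xi=\xi_{v_0}+\sum_v|\xi_v-\xi_{v_0}| .$$
Then $\xi_v\le\xi$ and $\|\xi-\xi_v\|_2\le s\delta$ for every $v$. We may assume that $\xi\neq0$, and by scaling that $\|\xi\|_2=1$. Since $0\le B_\alpha\le\xi$, we have $\sum_\alpha\|B_\alpha\|_2^2\le s$. It therefore suffices to show that $\delta\ge1/(10s^2)$, and for this we may assume that $\delta\le1$.

For each question $x$, add $\xi-\xi_x$ to one of the elements $B_{(x,a)}$. This gives positive elements $B'_{(x,a)}$ with sum $\xi$. Hence there are positive $P_{(x,a)}\in N$ with sum $1$ such that $B'_{(x,a)}=\xi^{1/2}P_{(x,a)}\xi^{1/2}$. Together with $\xi$, they form a strategy in $N$.

Let $v=\{z,z'\}$ be a conflict. We have $\|B'_z-B_{(v,z)}\|_2\le(s+1)\delta$, and likewise for $z'$. All of these elements have $2$-norm at most $1$. Therefore
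$$\tau(\xi P_z\xi P_{z'})=\tau(B'_zB'_{z'})\le\tau\big(B_{(v,z)}B_{(v,z')}\big)+2(s+1)\delta\le5s\delta .$$
There are at most $s$ conflicts, so the strategy loses with probability at most $5s^2\delta$. By hypothesis this is at least $\frac12$. \qed

\subsection{Tensor powers}\label{sect:flat}

Let $w=\sum_r(|S|+|S'|)^2$, and consider the rational matrix
$$L_0=w^{-1}\sum_r\partial_r^*\partial_r$$
on $\ell^2(\Omega)$. It is positive semidefinite, and the absolute values of all its entries sum to at most $1$. For $n\ge1$ let $L_i$ be $L_0$ acting on the $i$-th factor of $\ell^2(\Omega^n)$, and put
$$L=\frac1n\sum_{i=1}^nL_i ,\qquad\hbox{so that}\quad0\le L\le I .$$

The set $\Omega^n$ is the disjoint union of the sets $\Omega_\bv=\Omega_{v_1}\times\cdots\times\Omega_{v_n}$, $\bv\in V^n$. The matrix $L$ acts on functions $F:\Omega^n\to N$. For these we use the inner product and the norm
$$\bra F,F'\ket=|V|^{-n}\sum_{\alpha\in\Omega^n}\tau(F_\alpha^*F'_\alpha),\qquad
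\|F\|_{\rm b}=\max_\bv\ \max\Big\{\Big\|\sum_{\alpha\in\Omega_\bv}F_\alpha^*F_\alpha\Big\|,\ \Big\|\sum_{\alpha\in\Omega_\bv}F_\alpha F_\alpha^*\Big\|\Big\}^{1/2}.$$
Note that $\bra F,F\ket\le\|F\|_{\rm b}^2$.

\begin{prop}\label{prop:flat}
Suppose that $\val(\cG,N)\le\frac12$. Let $m\ge1$, let $\|F\|_{\rm b}\le1$, and put $Y=(I-L)^mF$. Then
$$|V|^{-n}\sum_{\alpha\in\Omega^n}\|g(Y_\alpha^*Y_\alpha)\|_2^2\le\frac w\gamma\Big(\frac1m+\frac{18\cdot256^m}{n}\Big).$$
\end{prop}

\pf A matrix unit of $\ell^2(\Omega)$ acting in one coordinate copies part of the family indexed by one $\Omega_\bv$ into another, and sets the remaining entries to zero. So it is a contraction for $\|\cdot\|_{\rm b}$. Hence $L$ is also a contraction for this norm. Since $x(1-x)^{2m}\le1/(2m)$ on $[0,1]$, we obtain
\begin{equation}\label{Ybd}
\|Y\|_{\rm b}^2\le K:=4^m,\qquad\bra Y,LY\ket\le\frac1{2m}.
\end{equation}

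Put $a_\alpha=Y_\alpha^*Y_\alpha$ and $B_\alpha=g(a_\alpha)$. A \emph{slice} is obtained by choosing a coordinate $i$ and fixing the labels in all other coordinates. On a slice, $Y$ and $B$ become functions on $\Omega$. For the moment we work on one slice, and put
$$\chi^2=\sum_{\alpha\sim\beta}\big(\|Y_\alpha^*Y_\beta\|_2^2+\|Y_\alpha Y_\beta^*\|_2^2\big).$$

For positive $x,y$ we have $g(x)-g(y)=(1+x)^{-1}(x-y)(1+y)^{-1}$. Write $Z^*Z-Z'^*Z'=Z^*(Z-Z')+(Z-Z')^*Z'$ and use $\|Z(1+Z^*Z)^{-1}\|\le\frac12$. This gives, for all $Z,Z'\in N$,
\begin{equation}\label{glip}
\|g(Z^*Z)-g(Z'^*Z')\|_2\le\|Z-Z'\|_2 .
\end{equation}

Let $S$ be a subset of one context, $Z_S=\sum_{\alpha\in S}Y_\alpha$ and $a=\sum_{\alpha\in S}a_\alpha$. The same identity for $g$ gives
$$\|g(Z_S^*Z_S)-g(a)\|_2\le\sum_{\alpha\ne\beta\in S}\|Y_\alpha^*Y_\beta\|_2 .$$
Moreover,
$$g(a)-\sum_{\alpha\in S}g(a_\alpha)=-\sum_{\alpha\ne\beta\in S}(1+a_\alpha)^{-1}a_\alpha a_\beta(1+a)^{-1},$$
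and $\|a_\alpha a_\beta\|_2\le K\|Y_\alpha Y_\beta^*\|_2$. By the Cauchy--Schwarz inequality,
$$\Big\|g(Z_S^*Z_S)-\sum_{\alpha\in S}B_\alpha\Big\|_2\le2K|S|\,\chi .$$
Applying this to both halves of a relation $r=(S,S')$, and using \eqref{glip}, we find
$$\|\partial_rB\|_2\le\|\partial_rY\|_2+2K(|S|+|S'|)\chi .$$
Also, $0\le B_\alpha\le a_\alpha$ implies $\tau(B_\alpha B_\beta)\le\tau(a_\alpha a_\beta)=\|Y_\alpha Y_\beta^*\|_2^2$. Lemma~\ref{lm:pos} now shows that on every slice
\begin{equation}\label{slice}
\gamma\sum_{\alpha\in\Omega}\|B_\alpha\|_2^2\le2\sum_r\|\partial_rY\|_2^2+9wK^2\chi^2 .
\end{equation}

Sum \eqref{slice} over all slices, in all $n$ directions, and divide by $n|V|^n$. The left hand side becomes $\gamma\bra B,B\ket$. The first term on the right becomes $2w\bra Y,LY\ket\le w/m$.

For the last term, observe that each pair which occurs in $\chi^2$ consists of two distinct elements of a single $\Omega_\bv$, and that two distinct elements lie on \emph{at most one} common slice. For each $\bv$,
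$$\sum_{\alpha,\beta\in\Omega_\bv}\big(\|Y_\alpha^*Y_\beta\|_2^2+\|Y_\alpha Y_\beta^*\|_2^2\big)=\Big\|\sum_{\alpha\in\Omega_\bv}Y_\alpha Y_\alpha^*\Big\|_2^2+\Big\|\sum_{\alpha\in\Omega_\bv}Y_\alpha^*Y_\alpha\Big\|_2^2\le2K^2 .$$
So the last term contributes at most $18wK^4/n$, and $K^4=256^m$. \qed

\subsection{Proof of Theorem~\ref{thm:red}}\label{sect:test}

Let $\ell$ and $C$ be given by Proposition~\ref{prop:dict} for $\eps/6$. Choose $m$, and then $n$, so that the bound in Proposition~\ref{prop:flat} is at most $\eps/(6C)$.

Free groups are residually finite. Hence we can find, by search, a finite group $\Gamma$ with elements $h_\alpha$, $\alpha\in\Omega^n$, which satisfy no nontrivial reduced relation of length at most $2\ell$. Let $u_\alpha$ be the permutation matrix of $h_\alpha$ in the left regular representation. The $u_\alpha$ satisfy the hypothesis of Proposition~\ref{prop:dict}; in particular, they are orthonormal.

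Put $d=|V|^n|\Gamma|$, and view elements of $M_d$ as block matrices indexed by $V^n$. For $\alpha\in\Omega_\bv$ let $A_\alpha\in M_d$ have $u_\alpha$ in the diagonal block $\bv$ and zeros elsewhere. The vectors $|V|^{n/2}A_\alpha$ are orthonormal, so
$$T=|V|^n\sum_{\alpha,\beta\in\Omega^n}\big[(I-L)^m\big]_{\alpha\beta}\,|A_\alpha\ket\bra A_\beta|$$
is a test. Its matrix entries are rational.

Given a unitary $U\in M_d\ot N$, let $U_\bv$ be its diagonal blocks, and define
$$F_\alpha=(\tr\ot\id)\big((u_\alpha^*\ot1)U_\bv\big)\in N\qquad(\alpha\in\Omega_\bv).$$
The orthogonal projection of $U$ onto ${\rm span}\{A_\alpha\}\ot L^2(N)$ is $\sum_\alpha A_\alpha\ot F_\alpha$. By \eqref{TU},
\begin{equation}\label{TF}
T[\Phi_U]=\bra F,(I-L)^mF\ket .
\end{equation}

(a) Let $P:\Omega\to N$ come from a perfect tracial strategy. For $\alpha\in\Omega^n$ put $P_\alpha=P_{\alpha_1}\ot\cdots\ot P_{\alpha_n}\in N^{\ot n}$. On each $\Omega_\bv$ these are projections with sum $1$, so
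$$U=\sum_\alpha A_\alpha\ot P_\alpha$$
is unitary. For this $U$ we have $F_\alpha=P_\alpha$, $\bra F,F\ket=1$ and $LF=0$. Thus $T[\Phi_U]=1$.

(b) Let $U\in M_d\ot N$ be any unitary. Each $U_\bv$ is a contraction, so Bessel's inequality gives
$$\sum_{\alpha\in\Omega_\bv}F_\alpha^*F_\alpha\le(\tr\ot\id)(U_\bv^*U_\bv)\le1,\qquad\sum_{\alpha\in\Omega_\bv}F_\alpha F_\alpha^*\le(\tr\ot\id)(U_\bv U_\bv^*)\le1 .$$
Thus $\|F\|_{\rm b}\le1$. Put $Y=(I-L)^mF$ and $t=T[\Phi_U]$. Since $(I-L)^{2m}\le(I-L)^m$, we have $\bra Y,Y\ket\le t\le1$. By \eqref{TF} and the definition of $F$,
$$t=\bra F,Y\ket=|V|^{-n}\sum_\bv\tau\Big(U_\bv^*\sum_{\alpha\in\Omega_\bv}u_\alpha\ot Y_\alpha\Big)\le|V|^{-n}\sum_\bv\Big\|\sum_{\alpha\in\Omega_\bv}u_\alpha\ot Y_\alpha\Big\|_1 .$$

Apply Proposition~\ref{prop:dict} to each term. The average over $\bv$ of the corresponding $\sigma^2$ is $\bra Y,Y\ket\le t$, so the average of $\sigma$ is at most $\sqrt t$. The average of the last terms is at most $\eps/6$, by Proposition~\ref{prop:flat}. Therefore
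$$t\le\sqrt{\kappa t}+\frac\eps3+\frac\eps6\le\frac{\kappa+t}2+\frac\eps2 ,$$
which gives $t\le\kappa+\eps$. \qed

\appendix

\section{A separating game}\label{app}

The following consequence of Theorem~\ref{thm:mip} is standard. We include the argument for completeness.

\begin{lemma}\label{lm:game}
There is a game with a perfect tracial strategy and $\omega^*(\cG)\le\frac12$.
\end{lemma}

\pf Consider the $*$-algebra generated by symbols $P_{(x,a)}$, subject to the relations which define a perfect tracial strategy. Such a strategy exists if and only if this algebra has a tracial state.

For each $k$, consider the linear functionals on the words of length at most $2k$ which are unital, positive on squares, tracial, and respect the relations, as far as these conditions involve only such words. Whether one exists is a semialgebraic question, and is therefore decidable. These functionals are bounded by $1$ on words. So if one exists for every $k$, a limit point is a tracial state. It follows that the games with no perfect tracial strategy can be recursively enumerated.

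The Turing machines whose games in Theorem~\ref{thm:mip} have no perfect tracial strategy thus form a recursively enumerable set of non-halting machines. The set of all non-halting machines is not recursively enumerable. Hence the game of some non-halting machine has a perfect tracial strategy. \qed

\end{document}
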